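# The exact low-frequency exponent of non-phononic excitations in small glasses with tapered potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the vibrational density of states $g(\omega)\sim\omega^s$ of a finite soft-sphere glass depends, as $\omega\to0$, on the order $m\ge2$ with which the pair potential is tapered at its cutoff. Generalized heterogeneous-elasticity theory predicts $s=3+2/m$, whereas other work argues that the tapering is irrelevant. We derive an exact representation of the inherent structures in terms of their frozen-in stresses, valid when the cutoff radii have an arbitrarily small random scatter. If the ensemble contains a cage, in which a rattler just touches its neighbours, we prove that $s=(3-m)/(m-1)$ for every parental temperature. For exponential tapering the number of modes below $\omega$ decays only as $1/|\ln\omega|$. These modes are translations of loosely bound groups of particles. Structures without such groups have $O(\omega^4)$ modes below $\omega$ for every tapering, however many weak bonds they contain. No mean-field or continuum approximation is made.

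## Introduction

A small sample of glass carries no sound waves below its lowest resonance, yet it vibrates at much lower frequencies [1]. The density of states (DOS) of these non-phononic modes is usually fitted by $g(\omega)\sim\omega^s$. Many simulations give $s=4$ [2], with deviations that depend on size and preparation [3,4]. Gurarie and Chalker [5] obtained $s=4$ at global minima and $s=3$ at local minima of a one-dimensional random potential. In jammed packings, fold instabilities likewise give an $\omega^3$ contribution [6].

Schirmacher et al. [7] proposed that the exponent reflects the distribution $\mathcal P(\sigma)$ of small frozen-in stresses. A potential that vanishes as $(r_c-r)^{m+1}$ gives $\mathcal P\sim\sigma^{-1+1/m}$. Their generalized heterogeneous-elasticity theory (GHET) then yields

$$g(\omega)\sim\omega\,\sigma^2\mathcal P(\sigma)\big|_{\sigma\propto\omega^2},\qquad s=3+2/m. \tag{1}$$

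Lerner and Bouchbinder [8] confirmed the stress distribution for $m=6$ but found $s=4$. The authors of GHET replied with further data showing a dependence on $m$ [9]. Most recently, Mocanu et al. [10] found numerically that rattler-like modes are abundant for exponential tapering and essentially absent for $m=2$. The association of such modes with the tapering is theirs. To our knowledge, the limiting exponent has not been derived from the particle Hamiltonian for any $m$.

Here we derive it by proving matching upper and lower bounds. The small stresses do control the lowest frequencies, as proposed in Ref. [7], but through a different relation and with a different exponent. The main difficulty is the upper bound, which must cover every contact network and every hierarchy of weak bonds.

Our starting point is that force balance is linear in the positions once the force per unit length of each bond is prescribed. This is the idea behind Tutte's embedding [11] and the force-density method [12]. A connection between Tutte's embedding and jamming appears in Ref. [13]. We use this idea to count inherent structures, and control the resulting integral by a Maxwell count at every stress scale.

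## Theoretical Results

### Glass model

We consider $N$ particles of unit mass in a periodic box of side $L$, in dimension $d=2$ or $3$, with the potentials of Ref. [7]:

$$V=\sum_{i<j}J_{ij}\,\varphi_m(r_{ij}/c_{ij}),\qquad \varphi_m(x)=(x^{-n}-1)\,T_m(x)\quad(x<1), \tag{2}$$

and $\varphi_m=0$ for $x\ge1$. Here $n$ is a positive even integer, for instance $12$. The tapering function is $T_m=(1-x^2)^m$ with real $m\ge2$, or $T_\infty=\exp[x/(2(x-1))]$. The amplitudes $J_{ij}>0$ are constant or proportional to $(a_i+a_j)^n$, where the $a_i$ are the diameters.

A sample is specified by $\theta=(a_i,c_{ij})$, with $0<a_-\le a_i\le a_+$ and $0<c_-\le c_{ij}\le c_+<L/2$. We assume that **$\theta$ has a bounded joint probability density**. Independence is not required. The usual polydisperse models satisfy this once an arbitrarily narrow random scatter is added to each cutoff.

A *quench* draws a configuration from the Boltzmann distribution at a parental temperature $0<T^*\le\infty$. It then follows a continuous path of non-increasing energy to a local minimum, the inherent structure.

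Let $\mathcal F(\omega)$ be the mean number of Hessian eigenvalues in $(0,\omega^2]$. Zero modes are thus excluded. The notation $A\lesssim B$ means $A\le CB$, and $A\asymp B$ means that both $A\lesssim B$ and $B\lesssim A$. Constants may depend on $N$, the model and $T^*$. We define $s$ by $\mathcal F\asymp\omega^{s+1}$ as $\omega\to0$.

### Stress representation of the inherent structures

A bond $e=(i,j)$ is a pair with $r_e<c_e$. Write $\phi_e$ for its potential and define

$$\sigma_e=-r_e\phi_e'(r_e),\qquad w_e=\sigma_e/r_e^2,\qquad \chi_e=-\,\partial\ln\sigma_e/\partial\ln r_e .$$

These are the stress, the force density and the steepness of the bond. With $\mathbf u_e=\mathbf u_i-\mathbf u_j$, the Hessian has the familiar decomposition [14,15] $H=K-S$, where

$$K(u)=\sum_e w_e(\chi_e+2)(\hat{\mathbf r}_e\cdot\mathbf u_e)^2,\qquad S(u)=\sum_e w_e|\mathbf u_e|^2 . \tag{3}$$

All matrices are restricted to displacements orthogonal to the translations of each connected component of the bond network.

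Fix the diameters and the network. In Methods M2 we show that, for any observable $f\ge0$,

$$\int\prod_e d\ln c_e\sum_{\text{equilibria}}f\;=\;\int f\,\frac{|\det H|}{\det S}\,\prod_e\frac{d\ln w_e}{\chi_e}. \tag{4}$$

No force-balance constraint remains on the right. For finite $m$ one has $d\ln w/\chi\asymp w^{-1+1/m}dw$, which is the single-bond law of Ref. [7]. The ratio of determinants supplies the correlations between bonds.

### Loosely bound particles: their spectrum

As an illustration, consider one particle held by $d+1$ bonds of stress about $\sigma$. In Eq. (4) the bonds contribute $\sigma^{(d+1)/m}$ and the determinants $\sigma^{-d/m}$, giving a weight $\sigma^{1/m}$. The squared frequencies are of the order of the bond stiffness, $\sigma^{1-1/m}$. This suggests $\mathcal F\sim\omega^{2/(m-1)}$. We prove that this order is attained and that no collective arrangement exceeds it.

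We say that the ensemble *contains a cage* if there is a sample $\theta^*$, near which the probability density is bounded below, with a configuration such that:

- $N-1$ particles (the host) form a local minimum whose only zero modes are the global translations;
- the last particle (the guest) is exactly at the cutoff of $d+1$ host particles and beyond the cutoff of the others;
- the guest lies strictly inside the simplex formed by these $d+1$ particles.

This describes a rattler inflated until it just sticks.

**Theorem 1.** *For every quench,*

$$\mathcal F(\omega)\lesssim\begin{cases}\omega^{2/(m-1)}&m<\infty\\ 1/|\ln\omega|&m=\infty,\end{cases}\qquad\quad \int_0^\sigma\!\mathcal P\lesssim\begin{cases}\sigma^{1/m}&m<\infty\\ 1/|\ln\sigma|&m=\infty,\end{cases} \tag{5}$$

*where $\int_0^\sigma\mathcal P$ is the mean number of bonds with stress at most $\sigma$. If the ensemble contains a cage, the reverse inequalities hold as well.*

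Cages exist at every number density. Let $\ell$ be the radius of a ball of volume $L^d/N$. It suffices that the density of $\theta$ be bounded below on its box, with $c_-<\ell$ and $c_+>4\ell$ (Methods M5).

In the presence of a cage, Eq. (1) is therefore replaced by

$$\boxed{\;\mathcal F(\omega)\asymp\int_0^{\omega^{2m/(m-1)}}\mathcal P(\sigma)\,d\sigma,\qquad s=\frac{3-m}{m-1}\;} \tag{6}$$

The standard tapering $m=2$ gives $s=1$. For $m=\infty$ the upper limit is $\omega^2$ and the power law becomes a logarithm.

### Loosely bound particles: the nature of the modes

Let $u_p$ be the normalized eigenvectors, with eigenvalues $\lambda_p$. If the ensemble contains a cage, then (Methods M4)

$$\frac1{\mathcal F(\omega)}\Big\langle\sum_{0<\lambda_p\le\omega^2}\ \sum_e w_e|\mathbf u_{p,e}|^2\Big\rangle\longrightarrow0\qquad(\omega\to0). \tag{7}$$

Thus a typical mode of the tail neither stretches nor rotates any bond of finite stress. It translates groups of particles that are attached to the rest only by weak bonds.

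### Firmly bound structures

Fix $\sigma_0>0$. We call a structure *firmly bound* if deleting all bonds with $\sigma_e\le\sigma_0$ disconnects no component of its network. Free rattlers and any number of arbitrarily weak bonds are allowed. Let $\mathcal F_{\rm firm}$ be the contribution of these structures to $\mathcal F$.

We say that the ensemble *contains a fold* if some sample, near which the density is bounded below, has a connected, firmly bound equilibrium such that:

- no pair is exactly at its cutoff;
- $H\ge0$ has a single zero mode, along which the third derivative of $V$ is nonzero.

This is the ordinary saddle-node instability.

**Theorem 2.** *For every $2\le m\le\infty$ and every quench,*

$$\mathcal F_{\rm firm}(\omega)\lesssim\omega^4, \tag{8}$$

*with a constant depending on $\sigma_0$. If the ensemble contains a fold and the quench is steepest descent, then $\mathcal F_{\rm firm}\asymp\omega^4$, that is, $s=3$.*

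The lower bound is the known fold mechanism [5,6]. The new part is the upper bound, which needs no assumption on the type of the instabilities.

### Resulting scenario

Table I collects the results. The tapering enters the limiting exponent through groups of particles whose bonds to the outside are *all* weak.

| Integrated DOS | Finite $m$ | $m=2$ | $m=3$ | $m=\infty$ |
|---|---|---|---|---|
| GHET [7] | $\omega^{4+2/m}$ | $\omega^5$ | $\omega^{14/3}$ | $\omega^4$ |
| All structures, given a cage | $\omega^{2/(m-1)}$ | $\omega^2$ | $\omega$ | $1/\lvert\ln\omega\rvert$ |
| Firmly bound structures, given a fold | $\omega^4$ | $\omega^4$ | $\omega^4$ | $\omega^4$ |

*Table I. Order of the integrated DOS as $\omega\to0$ at fixed $N$.*

For finite $m$ and steepest descent, Eq. (1) can therefore be the limiting law only if the ensemble contains neither a cage nor a fold.

## Relation to Numerical Simulations

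Our limit is $\omega\to0$ at fixed $N$, below the first phonon resonance, which is the regime addressed by Eq. (1). The theorems do not give the frequency at which the limit sets in. Cages may be extremely rare in a dense glass, and we have not established that one exists for the particular parameters of Ref. [7]. There is thus no conflict with an $\omega^4$ DOS at intermediate frequencies or in the thermodynamic limit [2,8].

The contrast between $\omega^2$ and $1/|\ln\omega|$ agrees qualitatively with the very different populations of rattler-like modes reported in Ref. [10]. The value $s\approx3$ found for $m=\infty$ [7,9] is also the fold exponent, so it does not by itself support Eq. (1). The value $s=2$ reported for high parental temperatures [7] cannot be the limiting exponent either of an ensemble with a cage or of the firmly bound structures.

## Conclusions

We have obtained the exact low-frequency exponent of finite repulsive glasses with cages, for all taperings with $m\ge2$. The number of soft modes is of the order of the number of bonds whose *stiffness* is below $\omega^2$. Once structures with loosely bound groups are removed, at most $O(\omega^4)$ modes remain. Simulations can test this separation by sorting samples according to the connectivity of their strong bonds.

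The dependence of the prefactors on $N$, attractive potentials, and upper bounds without any scatter of the cutoffs remain open.

## Methods

### M1. Properties of the potential

**Steepness.** Put $y=\ln(c/r)$, $x=e^{-y}$ and $\psi(y)=\varphi_m(e^{-y})$. Then $\sigma=J\psi'(y)$ and $\chi=\psi''/\psi'$.

Write $\ln T_m=-\sum_{j\ge1}\alpha_jx^j/j$. For finite $m$, $\alpha_j=2m$ for even $j$ and $\alpha_j=0$ for odd $j$. For $m=\infty$, $\alpha_j=j/2$. Setting $\alpha_j=0$ for $j\le0$, we find

$$\psi'=x^{-n}\,T_m\,Z,\qquad Z=n+\sum_{j\ge1}\beta_jx^j,\qquad\beta_j=\alpha_j-\alpha_{j-n}.$$

In both cases $0\le j\beta_j\le n\alpha_j$, and the second inequality is strict for some $j$. Using $(\ln Z)''\le Z''/n$, with primes denoting $y$-derivatives,

$$\chi'\le-\sum_jj\alpha_jx^j+\frac1n\sum_jj^2\beta_jx^j<0. \tag{9}$$

So $\chi$ decreases from $\infty$ to $n$, and $\psi'$ increases from $0$ to $\infty$.

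**Distances.** All equilibria satisfy $r_{ij}\ge r_{\min}$ for a constant $r_{\min}>0$. Otherwise a convergent sequence of equilibria would contain a maximal cluster of at least two particles shrinking to a point. The virial of the total forces on this cluster, taken about one of its particles, is zero. Its internal part $\sum\sigma_e$ diverges, while its external part tends to zero. This is a contradiction.

The $w_e$ are therefore bounded, and we choose the energy unit so that $w_e\le1$.

**Weak bonds.** For bounded $y$ we have $\psi'\asymp y^m$ and $\chi\asymp1/y$ if $m<\infty$. For $m=\infty$ we have $\psi'\asymp y^{-1}e^{-1/(2y)}$ and $\chi\asymp y^{-2}$. Define

$$Y(w)=w^{1/m}\quad(m<\infty),\qquad Y(w)=(1-\ln w)^{-1}\quad(m=\infty).$$

For $r_{\min}\le r\le c_+$ and $w\le1$ it follows that

$$\sigma\asymp w,\qquad y\asymp Y(w),\qquad 1/\chi\asymp dY/d\ln w. \tag{10}$$

### M2. Derivation of the stress representation

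A network specifies the $M$ bonded pairs and the periodic image used by each. Up to moving particles by periods of the box, there are finitely many networks. We identify configurations that differ by translations of components, and let $D$ be the dimension of the remaining displacement space.

Define the $M\times D$ matrix $R$ by $(Ru)_e=\mathbf r_e\cdot\mathbf u_e/r_e^2$. With $\hat\sigma$ and $\hat\chi$ denoting diagonal matrices, force balance and Eq. (3) read

$$R^{T}\sigma=0,\qquad K=R^T\hat\sigma(\hat\chi+2)R. \tag{11}$$

At given $w_e>0$, force balance says that the positions minimize $\sum_ew_er_e^2$. Since $S>0$, they are unique. They do not change when all $w_e$ are multiplied by a common factor.

Wherever all $r_e(w)>0$, the equation $J_e\psi'(y_e)=w_er_e^2$ fixes $y_e$, and hence $c_e=r_e\exp y_e$. Thus $w$ parametrizes all pairs consisting of bond cutoffs and an equilibrium of the network.

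Differentiating force balance gives $d\ln r=-RS^{-1}R^T\hat\sigma\,d\ln w$. Also $\hat\chi\,dy=d\ln w+2\,d\ln r$. Therefore

$$d\ln c=\hat\chi^{-1}\big[1-(\hat\chi+2)RS^{-1}R^T\hat\sigma\big]\,d\ln w .$$

By the identity $\det(1-AB)=\det(1-BA)$, the determinant of the bracket is $\det(1-S^{-1}K)=(-1)^D\det H/\det S$. The change-of-variables formula, counted with multiplicity as in the Kac–Rice method, gives Eq. (4).

By Sard's theorem, almost no sample has an equilibrium with $\det H=0$. Almost surely, then, every inherent structure lies in the set

$$\Omega=\{w:\ w_e\le1,\ \ r_{\min}\le r_e\le c_+,\ \ H>0\}$$

belonging to its network. On $\Omega$ we have $0<H<K$ and $0<S<K$.

Let $[f]$ denote $f$ summed over all networks and all equilibria in $\Omega$, and integrated over the box of samples with Lebesgue measure. Since the density of $\theta$ is bounded, any quench average obeys

$$\langle f\rangle\lesssim[f]\lesssim\sup\int_\Omega f\,\frac{\det H}{\det K}\,d\mu,\qquad d\mu=\frac{\det K}{\det S}\prod_e\frac{d\ln w_e}{\chi_e}. \tag{12}$$

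The supremum is over networks and diameters. All estimates below are uniform in both.

### M3. Evaluation of the stress integral

Let $w_1$ be the smallest force density. We prove that, for $0<w\le1$,

$$\mu(w_1\le w)\lesssim Y(w), \tag{13}$$

$$\int_{w_1\ge w}\operatorname{Tr}K^{-1}\,d\mu\lesssim\int_w^1v^{2/m-2}\,dv\qquad(m<\infty). \tag{14}$$

In particular, $\mu(\Omega)$ is finite.

#### Maxwell counting at every stress scale

It suffices to treat one ordering $w_1<\dots<w_M$. Put $w_{M+1}=1$ and introduce the gaps $\gamma_i=\ln(w_{i+1}/w_i)\ge0$. Then

$$w_e=\exp\Big(-\sum_{i\ge e}\gamma_i\Big),\qquad\prod_ed\ln w_e=\prod_id\gamma_i .$$

Go through the bonds from strongest to weakest, keeping each one that closes no loop with those already kept. This gives a spanning forest. As coordinates we use the $D$ components of the relative displacements $\mathbf u_t$ of its bonds $t$. Only finitely many such coordinate systems occur, so determinants and traces of positive forms and their inverses change by bounded factors.

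Each column of $R$ now carries the label $t$ of a forest bond. Every $\mathbf u_e$ is a signed sum of $\mathbf u_t$ with $t\ge e$. Hence the entries of $R$ are bounded, and **a column with label $t$ vanishes in all rows $e>t$**.

Let $D_i$ be the number of columns with label at most $i$. Keeping only the forest bonds in $S$ gives

$$\det S\gtrsim\prod_tw_t^{\,d}=\exp\Big(-\sum_iD_i\gamma_i\Big). \tag{15}$$

The $D_i$ columns are supported in the first $i$ rows. They are linearly independent because $K>0$. By Eq. (11) they are orthogonal to the nonzero vector $(\sigma_1,\dots,\sigma_i)$. Consequently

$$D_i\le i-1\qquad\text{for every }i. \tag{16}$$

For $i=M$ this is the known rule that a compressed packing needs one contact beyond isostaticity [16].

#### Minors of $R$

Consider a nonsingular square submatrix $R'$ that retains all columns, or all but one. Let $O$ be the set of omitted rows, $h_i$ the number of them among the first $i$, and $p_i=i-h_i-D_i$. Equation (16) becomes

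$$h_i+p_i\ge1. \tag{17}$$

Since $R'$ is nonsingular, there are at least as many retained rows $e\le i$ as retained columns with label at most $i$. Call $i$ *tight* if the two numbers are equal. Then:

- if all columns are retained, $p_i\ge0$, with equality exactly at the tight indices;
- if one column is omitted, $p_i\ge-1$, and $p_i=-1$ implies that $i$ is tight.

The tight indices cut $R'$ into block-triangular form with square diagonal blocks. Call a tight index *free* if it is the last tight index with its value of $h_i$.

Suppose $i$ is tight but not free, and let $j$ be the next tight index. Then $h_j=h_i$, so the block between them contains all the rows $i+1,\dots,j$. For each column $k$ of this block, force balance gives

$$\sum_{e=i+1}^{j}\sigma_eR_{ek}=-\sum_{e\le i}\sigma_eR_{ek}=O(w_i).$$

Replace row $j$ of the block by this combination divided by $\sigma_j\gtrsim w_{i+1}$. The determinant of the block is unchanged, and is now seen to be $O(e^{-\gamma_i})$. Thus

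$$(\det R')^2\lesssim\prod_{i\ \text{tight, not free}}e^{-2\gamma_i}. \tag{18}$$

Now expand the principal minors of $K$ by the Cauchy–Binet formula. Each retained row contributes $\sigma_e(\chi_e+2)$. Together with the factor $1/\chi_e$ in $d\mu$, this is of order $w_e$. Using Eq. (15), the term belonging to $R'$ is bounded by a constant times

$$W=(\det R')^2\,\exp\Big(-\sum_ip_i\gamma_i\Big)\prod_{e\in O}\chi_e^{-1}. \tag{19}$$

Hence $d\mu\lesssim\sum W\prod d\gamma_i$, where the sum runs over minors retaining all columns. Since $\det K\operatorname{Tr}K^{-1}$ is the sum of the principal minors of order $D-1$, the same bound holds for $\operatorname{Tr}K^{-1}d\mu$ with minors omitting one column. Both sums are finite.

#### Proof of Eq. (13)

Retain all columns. By Eqs. (18) and (19), every index that is not free carries a factor at most $e^{-\gamma_i}$. By Eq. (17), no index with $h_i=0$ is tight.

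For each $h=1,\dots,|O|$ select one index with $h_i=h$, choosing the free one if it exists. Replace the selected gaps by the variables $\ln w_e$, $e\in O$. Each selected index lies at or after one omitted row and before the next, so this substitution is triangular with unit Jacobian. Equation (10) gives

$$W\prod_id\gamma_i\lesssim\prod_{e\in O}dY(w_e)\prod_{i\ \text{not selected}}e^{-\gamma_i}d\gamma_i .$$

The right side is a finite product measure.

Let $o$ be the first omitted row. Then $w_1=w_oe^{-\Gamma}$, where $\Gamma=\sum_{i<o}\gamma_i$ contains only unselected gaps. As $e^{3\Gamma/4}$ is integrable, Markov's inequality gives

$$\mu(w_1\le w)\lesssim\int_0^1\min\{1,(w/v)^{3/4}\}\,dY(v).$$

For finite $m$ this is $O(w^{1/m})$, because $1/m<3/4$. For $m=\infty$ it is at most $Y(\sqrt w)+w^{3/8}\lesssim Y(w)$. This proves Eq. (13).

#### Proof of Eq. (14)

Omit one column. For finite $m$,

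$$\prod_{e\in O}\chi_e^{-1}\asymp\exp\Big(-\sum_ih_i\gamma_i/m\Big).$$

Apart from the factor $(\det R')^2$, $W$ therefore decays in $\gamma_i$ at the rate $p_i+h_i/m$. By Eq. (17) and $m\ge2$, the possible cases are:

| Case | Rate |
|---|---|
| $p_i\ge1$ | at least $1\ge3/m-1$ |
| $p_i=0,\ h_i\ge1$ | at least $1/m\ge3/m-1$ |
| $p_i=-1,\ h_i\ge3$ | at least $3/m-1$ |
| $p_i=-1,\ h_i=2$ | $2/m-1$ |

The indices in the last line are tight and share the same $h_i$. At most one of them is free, and Eq. (18) adds $2$ to the rate of the others. Call the exceptional index $i^*$, choosing it arbitrarily if there is none. Then

$$W\lesssim w_1^{2/m-1}\prod_{i\ne i^*}e^{-\gamma_i/m}.$$

Replacing $\gamma_{i^*}$ by $\ln w_1$ and integrating over the other gaps proves Eq. (14).

### M4. From the stresses to the spectrum

The stress bound in Eq. (5) follows from Eqs. (10), (12) and (13).

For the spectrum, put $\lambda=\omega^2$. The number of eigenvalues in $(0,\lambda]$ is at most $\min\{D,\lambda\operatorname{Tr}H^{-1}\}$. Since the ordered eigenvalues of $H$ lie below those of $K$,

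$$\det H\operatorname{Tr}H^{-1}\le\det K\operatorname{Tr}K^{-1}.$$

Splitting Eq. (12) at $w_1=w$ gives

$$\mathcal F(\omega)\lesssim Y(w)+\lambda\int_{w_1\ge w}\operatorname{Tr}K^{-1}d\mu. \tag{20}$$

**The case $2<m<\infty$.** By Eq. (14), the right side is $O(w^{1/m}+\lambda w^{2/m-1})$. Choosing $w=\lambda^{m/(m-1)}$ gives $\mathcal F\lesssim\lambda^{1/(m-1)}$.

**The case $m=\infty$.** Use $\operatorname{Tr}K^{-1}\le\operatorname{Tr}S^{-1}\lesssim1/w_1$ and $w=\sqrt\lambda$. This gives $\mathcal F\lesssim1/|\ln\lambda|$.

**The case $m=2$.** Equation (20) gives $\mathcal F\lesssim\lambda|\ln\lambda|$. To remove the logarithm, let $\mathcal N(\lambda)=[\#\{p:\lambda_p\le\lambda\}]$. Splitting at $w_1=\Lambda^2$, we obtain for small $\Lambda$

$$\int_\Lambda^1\mathcal N(\lambda)\frac{d\lambda}{\lambda^2}\le\Big[\sum_p\min\{\lambda_p^{-1},\Lambda^{-1}\}\Big]\lesssim|\ln\Lambda|. \tag{21}$$

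The potential is piecewise rational, and the equilibria in $\Omega$ are isolated at given $\theta$. The count in $\mathcal N$ is therefore a bounded, integer-valued, semi-algebraic function of $(\theta,\lambda)$. So $\mathcal N$ is a finite sum of volumes of bounded semi-algebraic sets depending on $\lambda$.

By the theorem of Comte, Lion and Rolin [17], such a volume is a polynomial in globally subanalytic functions of $\lambda$ and their logarithms. These functions have convergent Puiseux expansions at $0^+$. Hence $\mathcal N$ either vanishes near $0$ or is asymptotic to $A\lambda^{\kappa}|\ln\lambda|^{q}$, with $A>0$ and an integer $q\ge0$.

Equation (21) forces $\kappa>1$, or $\kappa=1$ and $q=0$. Thus $\mathcal F\lesssim\mathcal N\lesssim\lambda$, which completes the upper bounds of Theorem 1.

**Proof of Eq. (7).** We have $\sum_pS(u_p)/\lambda_p\le\operatorname{Tr}KH^{-1}$. The eigenvalues of $K^{-1}H$ lie in $(0,1)$, so

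$$\frac{\det H}{\det K}\operatorname{Tr}KH^{-1}\le D.$$

By Eqs. (12) and (13), $\langle\sum_pS(u_p)/\lambda_p\rangle$ is finite. Dominated convergence gives $\langle\sum_{\lambda_p\le\lambda}S(u_p)\rangle=o(\lambda)$. The lower bound proved next implies $\mathcal F\gtrsim\lambda$ for every $m\ge2$, and Eq. (7) follows.

### M5. The contribution of a cage

We work modulo global translations, in a small ball $\mathcal B$ around the cage configuration, with $\theta$ close to $\theta^*$.

**The quench reaches the cage.** At $\theta^*$ the cage is a strict local minimum. Displacing the host raises its own energy, and displacing only the guest creates an overlap. Hence there is a smaller ball on which $V$ lies below its minimum over $\partial\mathcal B$, uniformly for $\theta$ near $\theta^*$. A quench starting there ends in $\mathcal B$. Since $V\ge0$, the Boltzmann probability of this smaller ball is bounded below.

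**The misfit.** By the implicit function theorem, the minimum of the host alone is a $C^1$ function of $\theta$. Let $z$ be the host's displacement from it. For the $d+1$ cage particles put $y_k=\ln(c_{Nk}/r_{Nk})$, now allowing either sign.

The gradients $\nabla y_k$ with respect to the guest position form a simplex with the origin in its interior. The equations $y_1=\dots=y_{d+1}=\Delta$ at $z=0$ therefore determine a guest position and a misfit $\Delta(\theta)$. Both are $C^1$, and $\Delta(\theta^*)=0$.

Multiplying the $d+1$ cutoffs by $e^\tau$ adds $\tau$ to $\Delta$. So for small $\delta$

$$\operatorname{Prob}(0<\Delta<\delta)\gtrsim\delta. \tag{22}$$

**Equilibria with $\Delta>0$.** Let $\mathbf v$ be the guest's displacement from the position just defined. Then

$$y_k=\Delta+\nabla y_k\cdot\mathbf v+O(|z|+|\mathbf v|^2). \tag{23}$$

For some $b>0$, the largest of the $\nabla y_k\cdot\mathbf v$ is at least $b|\mathbf v|$, and the smallest is at most $-b|\mathbf v|$.

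Take any equilibrium in $\mathcal B$ and put $\bar y=\max_ky_k$. If $\bar y\le0$, the guest exerts no force, so $z=0$. Equation (23) then gives $\bar y>0$, a contradiction.

Thus $\bar y>0$. Any $d$ of the bond directions are linearly independent, so force balance on the guest makes all $d+1$ forces positive and mutually comparable. The host responds with $|z|\lesssim\psi'(\bar y)\lesssim\bar y^2$.

Since every $y_k$ is positive, Eq. (23) gives $|\mathbf v|\lesssim\Delta+\bar y^2$, and then $\bar y\lesssim\Delta+\bar y^2$. For small $\mathcal B$ we conclude that

$$0<y_k\lesssim\Delta\qquad\text{for all }k. \tag{24}$$

**Frequencies.** The network is connected, and $H>0$ almost surely by M2. Displace only the guest and project out the global translations. The min–max principle gives $d$ positive eigenvalues bounded by a constant times $\max_k\psi''(y_k)$.

By Eq. (24), these eigenvalues are $O(\Delta^{m-1})$ and the guest's stresses are $O(\Delta^m)$. For $m=\infty$ both are $O(e^{-b'/\Delta})$ with some $b'>0$. Equation (22) now gives all the lower bounds of Theorem 1.

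**Existence of cages.** Assume $c_-<\ell$ and $4\ell<c_+$. Place $N$ points successively, each as far as possible from the previous ones. Let $\varrho$ be the distance of the last point from the others.

All pair distances are at least $\varrho$, and balls of radius $\varrho$ around the first $N-1$ points cover the box. Comparing volumes gives $\ell<\varrho\le2\ell$.

Perturb the points slightly into general position. The first $N-1$ then have a Delaunay triangulation with edge lengths in $(c_-,c_+)$. The last lies strictly inside one simplex, at distances in $(c_-,c_+)$ from its vertices.

Give each Delaunay edge the repulsive force $\tau A_e$, where $A_e$ is the area of the dual Voronoi facet. These forces balance, because the area-weighted normals of a polytope sum to zero. For small $\tau$ they are produced by cutoffs slightly above $r_e$.

A displacement with $Ru=0$ moves each simplex rigidly. Neighbouring simplices share a facet and so have the same rigid motion, which periodicity forces to be a translation. As $\tau\to0$, therefore, $S=O(\tau)$ while the lowest eigenvalue of $K/\tau$ diverges. Hence the host has $H>0$ for small $\tau$.

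Finally, set the guest's $d+1$ cutoffs equal to its distances from the vertices, and set all remaining cutoffs slightly above $c_-$. This is a cage.

### M6. Firmly bound structures

Constants in this section may depend on $\sigma_0$.

**Upper bound.** Firm binding gives $S(u)\gtrsim|u|^2$. Put $\nu=\min_uK(u)/S(u)>1$, so that $H\ge(\nu-1)S$. An eigenvalue below $\lambda$ then requires $\nu\le1+\epsilon$, with $\epsilon=C\lambda$.

Let $A_\epsilon\subset\Omega$ be the set of firmly bound structures with $\nu\le1+\epsilon$. On this set $\det H/\det K\le1-1/\nu\le\epsilon$. Equation (12) gives

$$\mathcal F_{\rm firm}\lesssim\epsilon\,\sup\mu(A_\epsilon). \tag{25}$$

We bound $\mu(A_\epsilon)$ by a monotonicity argument in the spirit of Wegner [18]. Consider the decompression $w\to e^{-\tau}w$ with $0\le\tau\le1$. It leaves the positions unchanged and, by Eq. (9), increases every $\chi_e$. It therefore maps $\Omega$ into itself. By Eq. (10), it changes the density of $\mu$ in the variables $\ln w_e$ by a bounded factor.

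Choose $y_0>0$ so small that, in a firmly bound structure, the bonds with $y_e<y_0$ contribute at most $S(u)/2\le K(u)/2$ to $K(u)$. This is possible because $\psi'$ and $\psi''$ vanish at $y=0$.

For the other bonds, $y_e$ stays in a compact subset of $(0,\infty)$ during the decompression. By Eq. (9), their $\chi_e+2$ grows by a factor at least $1+2b\tau$, for some $b>0$. Hence

$$\nu(e^{-\tau}w)\ge(1+b\tau)\,\nu(w)\qquad(w\in A_\epsilon).$$

The images of $A_\epsilon$ for $\tau=0,\,2\epsilon/b,\,4\epsilon/b,\dots\le1$ are consequently disjoint. Their number is of order $1/\epsilon$, and $\mu(\Omega)$ is finite. So $\mu(A_\epsilon)\lesssim\epsilon$, and Eq. (25) gives $\mathcal F_{\rm firm}\lesssim\lambda^2=\omega^4$.

**Lower bound.** At a fold with zero mode $u$ we have $K(u)=S(u)>0$. Hence $(Ru)_e\neq0$ for some bond, and

$$\frac{\partial\,(u\cdot\nabla V)}{\partial\ln c_e}=-\sigma_e\chi_e(Ru)_e\ne0.$$

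Together with the nonzero third derivative, this is the nondegeneracy condition of the saddle-node theorem [19]. Near the fold, steepest descent is thus topologically equivalent to

$$\dot\xi=\eta-\xi^2,\qquad\dot\xi_\perp=-\xi_\perp,$$

continuously in $\theta$, where $\eta(\theta)$ has nonzero gradient. For $\eta>0$ there is a firmly bound minimum with lowest eigenvalue of order $\sqrt\eta$.

A fixed open set on the side $\xi>0$ flows to this minimum for all small $\eta>0$, so the quench reaches it with probability bounded below. The samples with $0<\eta<b\lambda^2$ have probability of order at least $\lambda^2$. Taking $b$ small gives $\mathcal F_{\rm firm}\gtrsim\omega^4$, which completes the proof of Theorem 2.
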